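\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corB}{Corollary B$'$}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\YY}{\mathbb Y}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cI}{\mathcal I}
\newcommand{\dv}{\underline{\dim}\,}

\begin{document}

\title[Tits forms of maximal green sequences]{Tits forms of maximal green sequences and cluster-additive functions beyond Cartan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

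\begin{abstract}
To a maximal green sequence of a quiver we attach a symmetric integral matrix, with off-diagonal entries of both signs, whose cluster-additive functions describe the tropical points of the $\mathbf Y$-space. We prove that its quadratic form is strictly copositive exactly in finite type and copositive exactly in tame type. Under a non-degeneracy hypothesis we also determine the topology of the positive vectors on which the form is negative. They form a contractible set if the Donaldson--Thomas transformation has infinite order. Otherwise this set is empty or has the homology of an odd-dimensional sphere.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
An acyclic cluster algebra is governed by one quadratic form, the Tits form of its Cartan matrix. The algebra is of finite type when the form is positive definite, and tame when the form is positive semi-definite. Ringel \cite{Ri} introduced a piecewise linear recursion attached to the same matrix. We will need it for more general matrices. Write $[a]_+=\max(a,0)$ and $[1,\ell]=\{1,\dots,\ell\}$.

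\begin{definition}
Let $A=(a_{jl})$ be a symmetric integral $\ell\times\ell$ matrix with $a_{ll}=2$, with no sign condition on the other entries. A \emph{cluster-additive function associated to $A$} is a map $k:[1,\ell]\times\ZZ\to\ZZ$ such that
\begin{equation}\label{eq:ringel}
k(l,m)+k(l,m+1)=-\sum_{j>l}a_{jl}[k(j,m)]_+-\sum_{j<l}a_{jl}[k(j,m+1)]_+ .
\end{equation}
The \emph{Tits form} of $A$ is $q(v)=\frac12v^TAv$. It is \emph{copositive} if $q\ge0$ on $\RR^\ell_{\ge0}$, and \emph{strictly copositive} if $q>0$ on $\RR^\ell_{\ge0}\setminus\{0\}$.
\end{definition}

For a generalized Cartan matrix $A$, Cao, de St.~Germain and Lu \cite{CGL} identified cluster-additive functions with the tropical points of a Fock--Goncharov $\mathbf Y$-space. For $A$ of finite type they deduced the two properties conjectured by Ringel: every such function is \emph{periodic}, and it \emph{decomposes} as a sum of cluster-hammock functions.

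Their construction starts from an acyclic seed. Most cluster algebras of Lie theory and of higher Teichm\"uller theory have no such seed, but many of them have maximal green sequences. In this paper we show that a single maximal green sequence can take over the role of the Cartan matrix.

The two properties of Ringel then separate. Decomposition is equivalent to strict copositivity of the Tits form, and copositivity characterizes tame type (Theorem B). Periodicity is read off from the topology of the cone on which the form is negative (Theorem C). The link between the form and the cluster algebra is that the Lagrange conditions for minimizing $q$ on the orthant are the tropical mutation rules.

Quadratic forms have been used before to recognize the type of a non-acyclic seed. Barot, Geiss and Zelevinsky \cite{BGZ} characterized finite type by positive quasi-Cartan companions. Felikson, Lawson, Shapiro and Tumarkin \cite{FLST} showed that a connected quiver with at least three vertices is mutation-finite if and only if \emph{every} quiver in its mutation class has a positive semi-definite companion. Our criterion involves one matrix, which can be indefinite even in finite type. The form itself is not new: it is the exponent in Keller's products of quantum dilogarithms \cite{Ke} and in the partition $q$-series of Kato and Terashima \cite{KT}. Its relation to the type of the quiver appears to be new.

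The results have definite limits. They concern skew-symmetric matrices that admit a maximal green sequence. They do not extend to wild type the formula of \cite[Theorem E]{CGL} for the Fock--Goncharov pairing. Nor do they settle the additive reachability conjecture, the main open problem on which tropical points come from cluster monomials; see \cite{Yu} for its mutation-finite case.

The precise statements are in \S\ref{s:main}.

\section{Main results}\label{s:main}

\subsection{The matrix of a maximal green sequence}
Let $B$ be a skew-symmetric integral $r\times r$ matrix and put $\omega(n,n')=n^TBn'$. We follow the conventions of \cite{CGL}. Thus $\YY_B$ has clusters $\by_t$ and matrices $B_t=(b^t_{ij})$, indexed by the vertices $t$ of a regular tree with root $t_0$, and mutation in direction $k$ is
\[
y_k'=y_k^{-1},\qquad y_i'=y_i\,y_k^{[b_{ki}]_+}(1+y_k)^{-b_{ki}}\quad(i\ne k).
\]
A tropical point $\rho$, over $\ZZ^{\max}$ or $\RR^{\max}$, has a row vector of coordinates $\rho_t$ at each $t$. Since $B^T=-B$, the positive spaces $\bA_B$ and $\bA_{B^T}$ have the same exchange relations. We denote both by $\bA$, with clusters $\bx_t$.

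Let $C_t$ be the matrix of $c$-vectors $c_{t;i}$. A \emph{maximal green sequence} $\gamma$ is a path $t_0,t_1,\dots,t_\ell$, with edge labels $i_1,\dots,i_\ell$, such that
\[
c_l:=c_{t_{l-1};i_l}\ge0\quad(l\in[1,\ell]),\qquad C_{t_\ell}\le0 .
\]
Then $-C_{t_\ell}$ is a permutation matrix \cite{BDP}. Relabel the seed at $t_\ell$ so that its $C$-matrix is $-I$, and call the result $t_0[1]$. Its exchange matrix is $B$. Applying to $t_0[1]$ the mutations that lead from $t_0$ to $t$ gives a seed $t[1]$. The \emph{Donaldson--Thomas transformation} $\tau$ is the field automorphism with $\tau(\by_t)=\by_{t[1]}$, respectively $\tau(\bx_t)=\bx_{t[1]}$.

\begin{definition}
The matrix $A_\gamma=(a_{jl})$ is given by $a_{ll}=2$ and $a_{jl}=a_{lj}=\omega(c_j,c_l)$ for $j<l$. Its Tits form is
\[
q_\gamma(v)=\sum_l v_l^2+\sum_{j<l}\omega(c_j,c_l)\,v_jv_l .
\]
\end{definition}

Suppose that $A$ is a symmetric generalized Cartan matrix and $b_{ij}=a_{ij}$ for $i<j$. Then $\gamma=(1,\dots,r)$ is a maximal green sequence with $c_l=e_l$, and $A_\gamma=A$. This is the setting of \cite{CGL}.

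In general, put $y(l,m)=\tau^m(y_{t_{l-1};i_l})$ and $k_\rho(l,m)=\mathrm{val}_\rho(y(l,m))$. Our first statement repackages standard separation formulas.

\begin{thmA}
The map $\rho\mapsto k_\rho$ is an injection from $\YY_B(\ZZ^{\max})$ to the set of cluster-additive functions associated to $A_\gamma$. Its image consists of those $k$ for which there is an integral row vector $\lambda$ with
\[
k(l,0)+\sum_{j<l}a_{jl}[k(j,0)]_+=\lambda c_l\qquad(l\in[1,\ell]).
\]
\end{thmA}

\subsection{Finite, tame and wild type}
By \cite{FZ2}, $B$ is of finite type if and only if $|b^t_{ij}|\le1$ for all $t,i,j$. We call $B$ \emph{tame} if $|b^t_{ij}|\le2$ for all $t,i,j$. For a connected quiver with at least three vertices, tame is the same as mutation-finite.

\begin{thmB}
Let $\gamma$ be any maximal green sequence of $B$.

1) $B$ is of finite type if and only if $q_\gamma$ is strictly copositive.

2) $B$ is tame if and only if $q_\gamma$ is copositive.

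\noindent More precisely, if some $B_t$ has an entry $b\ge2$, then $q_\gamma(v)\le2-b$ for some non-zero $v\in\ZZ^\ell_{\ge0}$.
\end{thmB}

\begin{example}
Copositivity cannot be replaced by semi-definiteness. Let $B$ be of type $D_4$ with $b_{12}=b_{13}=b_{14}=1$. The sequence $1,2,3,4,1$ is green, with $c_1=e_1$ and $c_5=2e_1+e_2+e_3+e_4$. In finite type every green sequence extends to a maximal one \cite{BDP}. For such an extension $a_{15}=3$, so $q_\gamma(e_1-e_5)=-1$.
\end{example}

For a cluster monomial $z$ on $\bA_{B^T}$, let $\rho(z)\in\YY_B(\ZZ^{\max})$ be its $g$-vector. If $B$ is acyclic of finite type, the functions $k_{\rho(x)}$, for $x$ a cluster variable, are the cluster-hammock functions \cite[\S6]{CGL}. Let $\mathrm{DT}_B$ be the refined Donaldson--Thomas series, with quantum parameter $s$, as recalled in \S\ref{s:wild}.

\begin{corB}
1) Every $k_\rho$ is a non-negative integral combination of functions $k_{\rho(x)}$, with $x$ running through one cluster, if and only if $q_\gamma$ is strictly copositive.

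2) A matrix $B$ with a maximal green sequence is tame if and only if no coefficient of $\mathrm{DT}_B$ has a pole at $s=0$. It is of finite type if and only if, in addition, $\mathrm{DT}_B|_{s=0}=1$.
\end{corB}

\subsection{The imaginary cone and periodicity}
Define the \emph{imaginary cone} of $\gamma$ to be
\[
\cI_\gamma=\{v\in\RR^\ell_{>0}: q_\gamma(v)<0\}.
\]
Call $A_\gamma$ \emph{regular} if $0$ is the only cluster-additive function associated to $A_\gamma$ that is independent of $m$. An indecomposable generalized Cartan matrix is regular unless it is affine.

\begin{thmC}
Suppose that $A_\gamma$ is regular.

1) If $\tau$ has infinite order, then $\cI_\gamma$ is contractible.

2) If $\tau$ has finite order, then the equations
\begin{equation}\label{eq:nahm}
(1-e^{-v_l})^2=e^{-(A_\gamma v)_l}\qquad(l\in[1,\ell])
\end{equation}
have exactly one solution $v\in\RR^\ell_{>0}$. At this solution the matrix $A_\gamma+2\,\mathrm{diag}\big((e^{v_l}-1)^{-1}\big)$ is invertible and has an even number $2p$ of negative eigenvalues. If $p=0$, then $\cI_\gamma$ is empty and $B$ is of finite type. If $p\ge1$, then $\cI_\gamma$ has the integral homology of $S^{2p-1}$, and it is homotopy equivalent to this sphere when $p\ge2$.

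Consequently, all the functions $k_\rho$ are periodic in $m$ if and only if $\cI_\gamma$ is not contractible.
\end{thmC}

Here the empty set does not count as contractible. For a regular Cartan matrix only two cases occur: the cone is empty in finite type and contractible otherwise. For non-acyclic $B$, the transformation $\tau$ can have finite order in infinite type \cite{Ke2}, so periodicity is no longer a positivity property.

\subsection{Notation}
From now on $\gamma$ is fixed, $A=A_\gamma$, $q=q_\gamma$, $\by=\by_{t_0}$ and $\bx=\bx_{t_0}$. For $v\in\RR^\ell$ put $\dv v=\sum_lv_lc_l$, and for $n\in\RR^r$ put $|n|=\sum_in_i$. Inequalities between vectors are entrywise. Skew-symmetry of $\omega$ gives
\begin{equation}\label{eq:Av}
(Av)_l=2v_l+2\sum_{j<l}a_{jl}v_j-\omega(\dv v,c_l).
\end{equation}

\section{Green sequences and cluster-additive functions}

\subsection{Results that we quote}
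\begin{enumerate}
\item[(F1)] \cite{FZ4,DWZ,NZ} Each $c$-vector is non-negative or non-positive, and $B_t=C_t^TBC_t$. Mutation at a non-negative $c_{t;k}$ replaces it by $-c_{t;k}$, and replaces $c_{t;i}$ by $c_{t;i}+[b^t_{ki}]_+c_{t;k}$ for $i\neq k$. Moreover $y_{t;i}=\by^{c_{t;i}}\prod_jF_{t;j}(\by)^{b^t_{ji}}$, where the $F_{t;j}$ are subtraction-free polynomials with constant term $1$.

\item[(F2)] \cite{Mu,LP} Conjugating a reddening sequence by a mutation gives a reddening sequence with the same permutation. Hence, for every $t$, the $C$-matrix of $t[1]$ with respect to the initial seed $t$ is $-I$.

\item[(F3)] \cite[\S4.2]{CGL} A cluster monomial $z=\bx_t^{u}$ on $\bA_{B^T}$ is determined by its $g$-vector $\rho$, the tropical point of $\YY_B$ with $\rho_t=-u^T$. For every vertex $w$, the expansion of $z$ in $\bx_w$ has non-negative integer coefficients and contains $\bx_w^{-\rho_w^T}$. The map $\rho\mapsto\rho_w$ is linear on each cone $\{\rho_t\le0\}$.

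\item[(F4)] \cite{CKLP} If a cluster monomial is not a monomial in $\bx$, then every Laurent monomial in its expansion in $\bx$ has a negative exponent.

\item[(F5)] Let $\Delta^+$ be the set of real tropical points $\rho$ with $\rho_t\le0$ for some $t$. In finite type, every real tropical point lies in $\Delta^+$ \cite[\S5.2]{CGL}. If $B$ is tame and has a maximal green sequence, then $\Delta^+$ is dense. Indeed, by \cite[Theorem 1.1]{Yu} density holds for all connected tame quivers other than those of once-punctured closed surfaces and of type $X_7$, and these have no maximal green sequence \cite{Mi}.

\item[(F6)] \cite{CGY,CL} For any subset $U$ of a cluster, some seed containing $U$ has non-negative $c$-vectors at all variables outside $U$. Any two seeds containing $U$ are connected, up to relabelling, by mutations at variables outside $U$.
\end{enumerate}

\subsection{Proof of Theorem A}
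Write $Y_l=y(l,0)$. Let $\widehat Y_l$ be its image under the ensemble map $\by^n\mapsto\bx^{Bn}$.

\begin{lemma}\label{l:product}
For $l\in[1,\ell]$ and $n,u\in\ZZ^r$,
\begin{gather}
Y_l=\by^{c_l}\prod_{j<l}(1+Y_j)^{-a_{jl}},\qquad
\by^n\,\tau(\by^n)=\prod_j(1+Y_j)^{\omega(c_j,n)},\label{eq:Y}\\
\bx^u\,\tau(\bx^u)=\prod_j(1+\widehat Y_j)^{u^Tc_j}.\label{eq:X}
\end{gather}
\end{lemma}

\begin{proof}
Put $\by^n_{(l)}=\by_{t_l}^{C_{t_l}^{-1}n}$ and $\bx^u_{(l)}=\bx_{t_l}^{C_{t_l}^Tu}$. At the $l$-th step, with $k=i_l$, (F1) gives $b_{ki}=\omega(c_l,c_{t_{l-1};i})=\omega(c_l,c_{t_l;i})$. The $\mathbf Y$-mutation rule therefore reads
\[
\by^n_{(l)}=\by^n_{(l-1)}(1+Y_l)^{-\omega(c_l,n)}
\]
for $n=c_{t_l;i}$, and hence for all $n$. Similarly, the exchange relation $x_k'=x_k^{-1}(1+\widehat Y_l)\prod_ix_i^{[b_{ki}]_+}$ gives
\[
\bx^u_{(l)}=\bx^u_{(l-1)}(1+\widehat Y_l)^{-u^Tc_l}.
\]
It remains to note that $Y_l=\by^{c_l}_{(l-1)}$, $\by^n_{(\ell)}=\tau(\by^{-n})$ and $\bx^u_{(\ell)}=\tau(\bx^{-u})$.
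\end{proof}

\begin{proof}[Proof of Theorem A]
Multiply the first identity in \eqref{eq:Y} by its image under $\tau$, and use the second identity with $n=c_l$. Since $\omega(c_j,c_l)=-a_{jl}$ for $j>l$, we get
\[
y(l,0)\,y(l,1)=\prod_{j>l}(1+y(j,0))^{-a_{jl}}\prod_{j<l}(1+y(j,1))^{-a_{jl}}.
\]
Applying $\tau^m$ and tropicalizing gives \eqref{eq:ringel}.

The first identity in \eqref{eq:Y} shows that $k_\rho$ satisfies the stated condition with $\lambda=\rho_{t_0}$. Conversely, this condition determines $k(\cdot,0)$ from $\lambda$, and \eqref{eq:ringel} then determines $k$.

Finally, every index $i$ is mutated along $\gamma$. At its first mutation, the $c$-vector is $e_i$ plus a combination of earlier $c_j$. So the $c_l$ span $\RR^r$, and $k_\rho$ determines $\rho$.
\end{proof}

For a real tropical point $\rho$, put $v_l(\rho)=[k_\rho(l,0)]_+$. By \eqref{eq:Y}, $v=v(\rho)$ is the unique solution of the first system below, and it satisfies the second identity:
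\begin{equation}\label{eq:trop}
v_l=\Big[\rho_{t_0}c_l-\sum_{j<l}a_{jl}v_j\Big]_+,\qquad
(\rho_{t_0}+\rho_{t_0[1]})\,n=\omega(\dv v,n).
\end{equation}
In particular, $v(\rho)=0$ if $\rho_{t_0}\le0$.

\subsection{Two monomials of a cluster monomial}
The next lemma is the bipointedness of cluster monomials (compare \cite{Qi}), in the form we need.

\begin{lemma}\label{l:two}
Let $z$ be a cluster monomial with $g$-vector $\rho$, and let $w$ be any vertex. The expansion of $z$ in $\bx_w$ contains $\bx_w^{-\rho_w^T}$ and $\bx_w^{\rho_{w[1]}^T}$. The expansion of $\tau(z)$ in $\bx_w$ contains $\bx_w^{\rho_w^T}$.
\end{lemma}

\begin{proof}
The first monomial is given by (F3). Choose $t$ with $z=\bx_t^{-\rho_t^T}$, so that $\rho_t\le0$. Every $F$-polynomial in $\by_t$ has tropical value $0$ at $\rho$. By (F1) and (F2), it follows that $\rho_{t[1]}=-\rho_t$.

The negative of a tropical point of $\YY_B$ is a tropical point of $\YY_{-B}$. So $\sigma_w=-\rho_{w[1]}$ defines a tropical point $\sigma$ of $\YY_{-B}$, and $\sigma_t=\rho_t$. Thus $\sigma$ is the $g$-vector of $z$ regarded as a cluster monomial on $\bA_{-B^T}$. Now (F3), applied to $-B$, gives the second monomial.

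The last claim follows because $\rho(\tau z)_{w[1]}=\rho_w$.
\end{proof}

\section{Copositivity in finite and tame type}

\subsection{Minimizers of the Tits form are tropical points}

\begin{proposition}\label{p:kkt}
Let $\mu$ be the minimum of $q$ on the simplex $\{v\ge0:|\dv v|=1\}$. There is a real tropical point $\rho$ with
\[
\rho_{t_0}\not\le0\qquad\text{and}\qquad\rho_{t_0}-\rho_{t_0[1]}=2\mu\,(1,\dots,1).
\]
\end{proposition}

\begin{proof}
Let $v$ be a minimizer and put $d=\dv v$. The Lagrange conditions give $\kappa\in\RR$ such that $(Av)_l\ge\kappa|c_l|$ for all $l$, with equality when $v_l>0$. Pairing with $v$ shows that $\kappa=2\mu$. Define $\rho$ by
\[
\rho_{t_0}n=\mu|n|+\tfrac12\omega(d,n).
\]
By \eqref{eq:Av}, the Lagrange conditions become
\[
v_l+\sum_{j<l}a_{jl}v_j\ge\rho_{t_0}c_l,\quad\text{with equality when }v_l>0 .
\]
Since $v\ge0$, this is the first system in \eqref{eq:trop}. So $v=v(\rho)$, and $v\ne0$ forces $\rho_{t_0}\not\le0$. The second identity in \eqref{eq:trop} gives
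\[
(\rho_{t_0}-\rho_{t_0[1]})n=2\rho_{t_0}n-\omega(d,n)=2\mu|n|.\qedhere
\]
\end{proof}

\subsection{An obstruction from cluster monomials}

\begin{proposition}\label{p:obstruction}
If $\rho\in\Delta^+$ and $\rho_{t_0[1]}\ge\rho_{t_0}$, then $\rho_{t_0}\le0$.
\end{proposition}

\begin{proof}
Fix $t$ and $i$. The conditions $\rho_t\le0$, $\rho_{t_0[1]}\ge\rho_{t_0}$ and $\rho_{t_0;i}>0$ are homogeneous and piecewise linear over $\mathbb Q$. If they have a real solution, they have an integral one. So we may assume that $\rho$ is the $g$-vector of a cluster monomial $z$.

By Lemma \ref{l:two} and positivity, the expansion of $z^2$ in $\bx$ contains the monomial with exponent $(\rho_{t_0[1]}-\rho_{t_0})^T\ge0$. By (F4), $z^2$ is a monomial in $\bx$. Hence so is $z$, and $\rho_{t_0}\le0$.
\end{proof}

\begin{proof}[Proof of the ``only if'' statements in Theorem B]
Suppose that $q$ is not strictly copositive. Then $\mu\le0$, and the point $\rho$ of Proposition \ref{p:kkt} satisfies $\rho_{t_0[1]}\ge\rho_{t_0}$ and $\rho_{t_0}\not\le0$. By Proposition \ref{p:obstruction}, it lies outside $\Delta^+$. By (F5), $B$ is not of finite type.

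Suppose that $q$ is not copositive. Then $\mu<0$, so the open set
\[
\{\rho:\ \rho_{t_0[1]}-\rho_{t_0}\in\RR^r_{>0},\ \rho_{t_0}\not\le0\}
\]
is non-empty. It misses $\Delta^+$ by Proposition \ref{p:obstruction}. By (F5), $B$ is not tame.
\end{proof}

\section{Non-positive values of the Tits form}\label{s:wild}

A multiple arrow may occur only in seeds far from $\gamma$. To make it visible in $q$, we compare two factorizations of the refined Donaldson--Thomas series.

\subsection{The quantum scattering diagram}
Consider formal series $\sum_{n\in\ZZ^r_{\ge0}}a_nX^n$ with $a_n\in\ZZ((s))$, multiplied by the rule $X^nX^{n'}=s^{\omega(n,n')}X^{n+n'}$. Put
\[
\bE(X)=\prod_{a\ge1}(1+s^{2a-1}X)=\sum_{a\ge0}\frac{s^{a^2}X^a}{(1-s^2)\cdots(1-s^{2a})}.
\]

The quantum cluster scattering diagram of $B$ lies in the space of real row vectors $\theta$. Each wall is a cone in a hyperplane $n^\perp$, with $0\ne n\ge0$, and carries a series in $X^n$ with constant term $1$. Only finitely many walls matter up to any given degree. To a generic path one attaches the product, from left to right, of the series on the walls that it crosses. A series has exponent $+1$ if the path passes from $\theta n>0$ to $\theta n<0$, and exponent $-1$ otherwise. We use the following results of Davison and Mandel \cite{DM}.

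\begin{enumerate}
\item[(D1)] The product depends only on the end points of the path.

\item[(D2)] The series on each wall can be taken to be a product of series of the forms $\bE(s^{2a}X^n)$ and $\bE(-s^{2a+1}X^n)^{-1}$, with $a\in\ZZ$. In particular, its coefficients lie in $\ZZ_{\ge0}((s))$.

\item[(D3)] For each $t$, the cone $\{\theta:\theta C_t\ge0\}$ is a chamber. Its facet in $c_{t;i}^\perp$ carries $\bE(X^{c})$, where $c$ is the non-negative one of $\pm c_{t;i}$.
\end{enumerate}

Let $\mathrm{DT}_B$ be the product along a path from the positive orthant to the negative orthant. Following the chambers of $\gamma$ gives Keller's formula \cite{Ke}:
\begin{equation}\label{eq:DT}
\mathrm{DT}_B=\bE(X^{c_1})\cdots\bE(X^{c_\ell})
=\sum_{v\in\ZZ^\ell_{\ge0}}\frac{s^{q(v)}\,X^{\dv v}}{\prod_l(1-s^2)\cdots(1-s^{2v_l})}.
\end{equation}
There is no cancellation in this sum. So the coefficient of $X^d$ has order
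\[
\min\{q(v):v\in\ZZ^\ell_{\ge0},\ \dv v=d\}
\]
at $s=0$.

\subsection{Proof of Theorem B and Corollary B$'$}

\begin{proposition}\label{p:wild}
If some $B_t$ has an entry $b\ge2$, then $q(v)\le2-b$ for some non-zero $v\in\ZZ^\ell_{\ge0}$.
\end{proposition}

\begin{proof}
Let $b=|b^t_{ij}|$, and apply (F6) to $U=\bx_t\setminus\{x_{t;i},x_{t;j}\}$. Mutations at $i$ and $j$ preserve $|b_{ij}|$. So we may assume that $c=c_{t;i}$ and $c'=c_{t;j}$ are both non-negative. After exchanging $i$ and $j$ if necessary, $\omega(c,c')=-b$.

By (F1), mutation at $i$ does not change $c'$. So there is a path from a generic point $\theta_1$ in the chamber of $t$ to a generic point $\theta_2$ in the chamber of $\mu_j\mu_i(t)$ whose product is $\bE(X^c)\bE(X^{c'})$.

Extend this path at both ends by segments in the direction $-(1,\dots,1)$. The first runs from the positive orthant to $\theta_1$, and the second from $\theta_2$ to the negative orthant. All walls have non-negative normals, so both segments cross walls with exponent $+1$ only. By (D1) and (D2),
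\[
\mathrm{DT}_B=P\,\bE(X^c)\,\bE(X^{c'})\,R,
\]
where $P$ and $R$ have constant term $1$ and coefficients in $\ZZ_{\ge0}((s))$.

The product of the two linear terms of the middle factors contributes $s^{2-b}(1-s^2)^{-2}$ to the coefficient of $X^{c+c'}$, and nothing can cancel it. By \eqref{eq:DT}, some $v\in\ZZ^\ell_{\ge0}$ with $\dv v=c+c'$ has $q(v)\le2-b$.
\end{proof}

If $B$ is not of finite type, Proposition \ref{p:wild} applies with $b\ge2$. If $B$ is not tame, it applies with $b\ge3$. This completes the proof of Theorem B.

\begin{proof}[Proof of Corollary B$'$]
By Theorem A and the linearity in (F3), $k_\rho$ decomposes as in 1) if and only if $\rho\in\Delta^+$. If $q$ is strictly copositive, then $B$ is of finite type and this holds for all $\rho$.

Otherwise Proposition \ref{p:kkt} gives a point with $\rho_{t_0[1]}\ge\rho_{t_0}$ and $\rho_{t_0}\not\le0$. We may take it integral, as in the proof of Proposition \ref{p:obstruction}, and by that proposition it is not in $\Delta^+$.

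Part 2) follows from \eqref{eq:DT} and Theorem B.
\end{proof}

\section{The imaginary cone}

We apply Morse theory to the function
\[
\Phi(v)=q(v)+2\sum_l\mathrm{Li}_2(e^{-v_l})
\]
on $O=\RR^\ell_{>0}$, which is the potential familiar from Nahm sums \cite{Za}. We have
\[
0\le\Phi-q\le M:=\ell\pi^2/3,\qquad
\partial_l\Phi=(Av)_l+2\log(1-e^{-v_l}).
\]
So the critical points of $\Phi$ are the solutions of \eqref{eq:nahm}. The Hessian of $\Phi$ is the matrix $H=A+2\,\mathrm{diag}\big((e^{v_l}-1)^{-1}\big)$ of Theorem C.

\subsection{Critical points and fixed points}
Identify $\bA(\RR_{>0})$ with $\RR^r$ by $\xi=\log\bx$, and let $\tau$ also denote the induced diffeomorphism.

\begin{lemma}\label{l:crit}
The map $v\mapsto\frac12\dv v$ is a bijection from the critical points of $\Phi$ to the fixed points of $\tau$. At corresponding points, $\det H$ is a positive multiple of $\det(I-D\tau)$.
\end{lemma}

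\begin{proof}
By Lemma \ref{l:product}, $\tau(\xi)=-\xi+\dv v$. Here $v_l=\log(1+\widehat Y_l)$ is determined from $\xi$ by the triangular system
\begin{equation}\label{eq:tri}
\log(e^{v_l}-1)+\sum_{j<l}a_{jl}v_j=\omega(\xi,c_l).
\end{equation}
Thus $\xi$ is fixed if and only if $\xi=\frac12\dv v$. After this substitution, \eqref{eq:Av} turns \eqref{eq:tri} into $\partial_l\Phi(v)=0$. This proves the first claim.

Let $T$ be the Jacobian matrix of the left side of \eqref{eq:tri}. It is triangular with positive diagonal. Let $C$ and $\Omega$ be the matrices of $v\mapsto\dv v$ and of $\xi\mapsto(\omega(\xi,c_l))_l$. Then $I-D\tau=2I-CT^{-1}\Omega$, while $T-\frac12\Omega C=\frac12H$ by \eqref{eq:Av}. Therefore
\[
\det(I-D\tau)=2^{r-\ell}\det H/\det T.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:finite}
The map $\tau$ has a fixed point in $\bA(\RR_{>0})$ if and only if it has finite order. If the fixed set is non-empty and compact, then it is a single point, and $\det(I-D\tau)>0$ there.
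\end{lemma}

\begin{proof}
Let $z$ be a cluster variable with $g$-vector $\rho$. Let $w$ be the neighbour of $t_0$ in direction $i$, and put $\eta=\bx_w^{-\rho_w^T}\bx^{\rho_{t_0}^T}$. By Lemma \ref{l:two}, applied at $t_0$ and at $w$, we have $z\,\tau(z)\ge\max(\eta,\eta^{-1})$ on $\bA(\RR_{>0})$.

The exchange relation and the tropical mutation rule give $\eta=(1+\bx^{\pm Be_i})^{\rho_{t_0;i}}$ for one of the two signs. So at any given positive point there is $\kappa>1$, independent of $z$, such that
\[
z\,\tau(z)\ge\kappa^{|\rho_{t_0;i}|}\qquad(i\in[1,r]).
\]
Suppose that the point is fixed, and take $z=\tau^m(x_j)$. The left side is then independent of $m$, so the $g$-vectors of these variables are bounded. By (F3), each $x_j$ has a finite orbit. Hence $\tau$ has finite order.

Conversely, suppose that $\tau^h=1$, and put $\Psi=\sum_{m=0}^{h-1}\sum_j\tau^m(x_j)$. This function is $\tau$-invariant. It is a positive combination of exponentials of linear forms in $\xi$, and by Lemma \ref{l:two} these include all $e^{\pm\xi_j}$. So $\Psi$ is strictly convex and proper. Its unique critical point $\xi_0$ is fixed by $\tau$.

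The fixed set $F$ of a diffeomorphism of finite order is a submanifold, with tangent spaces $\ker(I-D\tau)$. Since $d\Psi$ is invariant, a critical point of $\Psi|_F$ is a critical point of $\Psi$. If $F$ is compact, then the maximum of $\Psi|_F$ is attained at $\xi_0$, which is also its strict minimum. So $F=\{\xi_0\}$.

In that case $D\tau$ at $\xi_0$ is a real matrix of finite order without the eigenvalue $1$. Hence $\det(I-D\tau)>0$.
\end{proof}

\subsection{Proof of Theorem C}

\begin{lemma}\label{l:PS}
If $A$ is regular, then $\{v\in O:\|\nabla\Phi(v)\|\le1\}$ is compact, and the flow of $-\nabla\Phi$ on $O$ exists for all positive times.
\end{lemma}

\begin{proof}
Along a bounded sequence that approaches the boundary of $O$, we have $\|\nabla\Phi\|\to\infty$.

Suppose that $\|v\|\to\infty$ along a sequence with $\|\nabla\Phi\|\le1$, and let $u$ be a limit point of $v/\|v\|$. Dividing the formula for $\partial_l\Phi$ by $\|v\|$ shows that $(Au)_l\ge0$, with equality when $u_l>0$. Then $k_l=u_l-\frac12(Au)_l$ satisfies $[k_l]_+=u_l$, and so
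\[
2k_l=-\sum_{j\ne l}a_{jl}[k_j]_+ .
\]
This homogeneous system is piecewise linear over $\mathbb Q$ and has a non-zero real solution. So it has a non-zero integral one, which contradicts regularity.

Along the flow, $\frac{d}{dt}\|v\|^2\le K(1+\|v\|^2)$ for a constant $K$. On bounded sets, $v_l$ increases whenever it is small enough. So no trajectory leaves $O$ in finite positive time.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{l:PS}, the deformation lemmas of Morse theory apply to $\Phi$, and its critical set is compact. All critical values are positive, because at a critical point $2q(v)=-2\sum_lv_l\log(1-e^{-v_l})>0$.

Fix $c>M$, and consider the following subsets of $O$:
\[
\{q\le-c-M\}\subset\{\Phi\le-c\}\subset\{q\le-c\}\subset\{\Phi\le-c+M\}.
\]
The inclusion of the first set in the third is a homotopy equivalence, by radial scaling. So is the inclusion of the second in the fourth, since there is no critical value between the two levels. Hence all these inclusions are homotopy equivalences, and
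\[
Z:=\{\Phi\le-c\}\simeq\{q\le-c\}\simeq\cI_\gamma .
\]

Suppose that $\tau$ has infinite order. By Lemmas \ref{l:crit} and \ref{l:finite}, $\Phi$ has no critical point. So $Z$ is a deformation retract of $O$, and is contractible. This proves 1).

Suppose that $\tau$ has finite order. By the same lemmas, $\Phi$ has exactly one critical point, and $\det H>0$ there. This critical point is therefore non-degenerate of even index $2p$. So the contractible space $O$ is obtained, up to homotopy, by attaching one cell of dimension $2p$ to $Z$.

If $p=0$, then $Z$ is empty and $q$ is copositive. A non-zero $u\ge0$ with $q(u)=0$ would minimize $q$ on the orthant. It would then satisfy $Au\ge0$, with equality on its support, which the proof of Lemma \ref{l:PS} excludes. So $q$ is strictly copositive, and $B$ is of finite type by Theorem B.

If $p\ge1$, the attaching map $S^{2p-1}\to Z$ is an isomorphism on homology. If $p\ge2$, then $Z$ is also simply connected, so this map is a homotopy equivalence. This proves 2).

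It remains to prove the last statement. If $\tau$ has finite order on $\bA$, then it has finite order on $\YY_B$ \cite{Na}, and every $k_\rho$ is periodic. Conversely, suppose that $k_{\rho(x_j)}$ has period $h$. By Theorem A, $x_j$ and $\tau^{-h}(x_j)$ have the same $g$-vector, so they are equal. If this holds for every $j$, then $\tau$ has finite order.
\end{proof}

\begin{remark}
Lemma \ref{l:finite} has several precedents. Galashin and Pylyavskyy \cite{GP} characterized Zamolodchikov periodicity of bipartite recurrent quivers by the existence of a positive fixed point. De St.~Germain and Lu \cite{GL} proved existence and uniqueness of the fixed point of $\tau$ in finite type. Mizuno \cite{Mz} related periodic $Y$-systems to Nahm's equations. Averaging a convex function to produce a fixed point is the usual argument for Nielsen realization.

Some hypothesis is needed in Theorem C. For the Kronecker quiver, $\tau$ has infinite order and $\cI_\gamma$ is empty. We do not know a uniform statement for non-regular $A_\gamma$.
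\end{remark}

\end{document}
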